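\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\actson}{\curvearrowright}

\begin{document}

\title{\textbf{A short proof of Walsh's convergence theorem using invariant means}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Walsh, nonconventional ergodic averages along polynomial
sequences in a nilpotent group always converge in norm. This note gives a
short, self-contained proof. We show that all invariant means assign the same
value to a multiple correlation function. The argument combines the classical
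PET induction with a variant of van der Corput's lemma in which the two
averages are taken in the opposite of the usual order.
\end{abstract}

\section{Introduction}

Our subject is the following theorem of Walsh~\cite{Wal12}.

\begin{thm}\label{thm:A}
Let $T:G\actson (X,\mu)$ be a probability-preserving action of a nilpotent
group, let $p_1,\ldots,p_k:\bbZ\to G$ be polynomial sequences, and let
$f_1,\ldots,f_k\in L^\infty(\mu)$. Then the sequence
\[\Lambda_N:=\frac1N\sum_{n=1}^N\ \prod_{i=1}^k f_i\circ T^{p_i(n)}\]
has a limit in $L^2(\mu)$.
\end{thm}

The statement was conjectured by Bergelson and Leibman~\cite{BerLei02}. Among
the cases known before Walsh's work are the linear averages for one
transformation~\cite{HosKra05,Zie07} and for several commuting
transformations~\cite{Tao08}; see~\cite{Wal12} for the full history.

Walsh shows that polynomial tuples have finite `complexity', and then proves a
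uniform metastability estimate by induction on complexity, using a
Hahn--Banach decomposition of one of the functions. Zorin-Kranich~\cite{Zor16}
streamlined and extended that argument, and Tao~\cite{Tao12} recast it in
nonstandard analysis. Austin~\cite{Aus15} replaced metastability by couplings,
a characteristic subspace and an extension theorem for group actions. Liu's
recent extension to generalized polynomials~\cite{Liu26} uses a two-index
Cauchy condition modelled on Tao's. All of these proofs run Walsh's induction
on the function-valued averages.

Here the induction concerns only scalars. Write $u(n)$ for the $n$th summand
in $\Lambda_N$. Norm convergence follows once all invariant means on $\bbZ^2$
agree on $\langle u(n_1),u(n_2)\rangle$, which is a multiple correlation
function. A few lines of Hilbert space algebra (Lemma~\ref{lem:vdC}) reduce
this property of a correlation function to the same property of a mean of its
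van der Corput differences. If finitely additive measures are allowed, then
that mean is again a correlation function, and the ordinary PET induction
finishes the proof. No function is split into structured and random parts,
nothing has to be estimated uniformly, and Walsh's notion of complexity does
not appear.

Several of the ingredients are borrowed. The change of variable in
Lemma~\ref{lem:vdC} is the one behind Walsh's reducible
functions~\cite[Section 3.1]{Wal12}, and the nearest statement to that lemma
known to us is the Cauchy criterion for operator averages
in~\cite[Lemma 3.1]{Liu26}. Handling all shifts at once inside a Cartesian
power of the acting group is Austin's device~\cite{Aus15}. PET induction is
due to Bergelson~\cite{Ber87}, and was developed for nilpotent actions by
Leibman~\cite{Lei98a}. Lemma~\ref{lem:poly} is a form of known facts about
polynomial maps~\cite{Lei98b,Lei05}, and we prove it by the argument used for
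P.~Hall's nilpotency criterion~\cite[Section 5.2]{Rob96}. Expanding a norm as
a two-variable average is standard. The contribution of this note is
Lemma~\ref{lem:vdC} and the scalar induction that it permits.

\section{Background}

Throughout, $\Gamma=\bbZ^r$ for a fixed $r$; Theorem~\ref{thm:A} needs only
$r=2$. Scalars are real, and actions satisfy $T^{gh}=T^g\circ T^h$.

\subsection{Invariant means and finitely additive spaces}\label{subs:means}

An \textbf{invariant mean} is a positive, translation-invariant linear
functional $\sfM$ on $\ell^\infty(\Gamma)$ with $\sfM(1)=1$. We write its
value at $a$ as $\sfM_n a(n)$. Following Lorentz~\cite{Lor48}, call $a$
\textbf{almost convergent} if all invariant means give it the same value $c$.

In that case the averages of $a$ along any F\o lner sequence tend to $c$.
Otherwise they would stay away from $c$ along a subsequence. The limit of the
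averaging functionals along a non-principal ultrafilter on that subsequence
would then be an invariant mean whose value at $a$ is not $c$.

\begin{dfn}
Let $P$ be a group. A \textbf{$P$-space} $(X,\A,\mu,T)$ consists of an action
$T$ of $P$ on a set $X$, a $T$-invariant algebra $\A$ of bounded functions on
$X$ containing the constants, and a $T$-invariant positive linear functional
$\mu$ on $\A$ with $\mu(1)=1$.
\end{dfn}

A probability-preserving action gives an example, with $\A$ the bounded
measurable functions. In any $P$-space, positivity implies that
$|\mu(f)|\le\sup|f|$ and that $\langle f,g\rangle:=\mu(fg)$ is positive
semidefinite. Factoring out the null vectors and completing gives a Hilbert
space $L^2(\mu)$.

We do not require countable additivity, in order to allow the following
construction. Given a $P$-space and an invariant mean $\sfM$, let $\tilde\A$
consist of the bounded functions $F$ on $X\times\Gamma$ with $F(\cdot,m)\in\A$
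for every $m$. For such $F$, and for $h=(h_m)_{m\in\Gamma}$ in the product
group $P^\Gamma$, put
\begin{equation}\label{eq:ext}
\tilde\mu(F):=\sfM_m\,\mu\big(F(\cdot,m)\big),\qquad
\tilde T^h(x,m):=(T^{h_m}x,m).
\end{equation}
Composing $F$ with $\tilde T^h$ changes none of the numbers
$\mu(F(\cdot,m))$. Therefore $(X\times\Gamma,\tilde\A,\tilde\mu,\tilde T)$ is
a $P^\Gamma$-space.

\subsection{Polynomial maps, and unipotent actions}

On the group $G^\Gamma$ of all maps $\Gamma\to G$, define the shifts and
differences
\[\alpha^m(p)(n):=p(n+m),\qquad D_mp:=\alpha^m(p)^{-1}p.\]
Let $B$ be the standard basis of $\Gamma$. A map $p$ is \textbf{polynomial}
if, for some $d\ge1$,
\begin{equation}\label{eq:poly}
D_{m_1}\cdots D_{m_d}p=e\qquad\text{for all }m_1,\ldots,m_d\in B.
\end{equation}
(One often asks this for all $m_i\in\Gamma$, but the weaker condition will
do.) The induction uses only the following feature of such maps.

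\begin{dfn}
An action $\alpha$ of $\Gamma$ by automorphisms of a group $P$ is
\textbf{unipotent of length $\ell$} if there is a chain of subgroups
$\{e\}=P_0\le P_1\le\cdots\le P_\ell=P$ such that
\begin{equation}\label{eq:unip}
\alpha^m(p)p^{-1}\in P_{j-1}\qquad
\text{for all }1\le j\le\ell,\ p\in P_j,\ m\in\Gamma.
\end{equation}
We regard the chain as part of the data. The \textbf{degree} $\deg p$ is the
least $j$ with $p\in P_j$.
\end{dfn}

\begin{lem}\label{lem:poly}
If $G$ is nilpotent, then any finite set of polynomial maps $\Gamma\to G$ lies
in a shift-invariant subgroup $P\le G^\Gamma$ on which the shift action is
unipotent.
\end{lem}

\begin{proof}
Choose one $d$ for which all the given maps satisfy~\eqref{eq:poly}, and let
$P$ be generated by their shifts. These generators also
satisfy~\eqref{eq:poly}. The group $P$ is nilpotent because $G^\Gamma$ is. Let
$P=C_1\ge\cdots\ge C_{s+1}=\{e\}$ be its lower central series, and write the
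abelian groups $V_j:=C_j/C_{j+1}$ additively. The shifts act on each $V_j$,
and so do the commuting differences $\partial_m:=\alpha^m-1$ for $m\in B$.

We claim that any composition of $jd$ differences annihilates $V_j$. For $j=1$
this follows from~\eqref{eq:poly}, since $D_m$ induces $-\partial_m$ on $V_1$.
For the step from $j$ to $j+1$, recall that the commutator induces a
bi-additive map $V_1\times V_j\to V_{j+1}$ whose values generate $V_{j+1}$. It
is shift-equivariant, so
\[\partial_m[v,w]=[\partial_mv,\alpha^mw]+[v,\partial_mw].\]
Applying $(j+1)d$ differences to $[v,w]$ therefore gives a sum of brackets, in
each of which $v$ has received at least $d$ differences or $w$ has received at
least $jd$. All these brackets vanish, which proves the claim.

Let $V_{j,t}\le V_j$ be generated by the images of all compositions of $t$
differences. Then $V_j=V_{j,0}\ge\cdots\ge V_{j,jd}=0$ is a chain of
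shift-invariant subgroups. The elements of $B$, and hence all of $\Gamma$, act
trivially on each quotient $V_{j,t}/V_{j,t+1}$. The preimages in $C_j$ of the
groups $V_{j,t}$ thus refine the lower central series to a chain which, listed
in increasing order, satisfies~\eqref{eq:unip}.
\end{proof}

Applying~\eqref{eq:unip} to $p^{-1}$ shows that $D_m$ maps $P_j$ into
$P_{j-1}$, so every element of this group $P$ is polynomial. Hence products of
polynomial maps are polynomial. In particular, our definition covers the
sequences $g_1^{q_1(n)}\cdots g_l^{q_l(n)}$, with $g_i\in G$ and $q_i$
integer-valued polynomials, in terms of which Walsh states the theorem.

Theorem~\ref{thm:A} will be deduced from the following scalar statement.

\begin{thm}\label{thm:B}
Let $\alpha$ be a unipotent action of $\Gamma$ on a group $P$, and let
$(X,\A,\mu,T)$ be a $P$-space. For any tuple $\bp=(p_1,\ldots,p_k)$ in $P$ and
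any $f_1,\ldots,f_k\in\A$, the function
\[a(n):=\mu\Big(\prod_{i=1}^k f_i\circ T^{\alpha^n(p_i)}\Big),
\qquad n\in\Gamma,\]
is almost convergent.
\end{thm}

We call any such $a$ a \textbf{correlation function} of $\bp$.

\section{Carrying out the induction}

For $1\le j\le\ell$, let $w_j(\bp)$ be the number of distinct cosets
$P_{j-1}p_i$ with $\deg p_i=j$. The \textbf{weight} of $\bp$ is the vector
$(w_\ell(\bp),\ldots,w_1(\bp))$. For fixed $\ell$, weights are well-ordered
lexicographically, and we prove Theorem~\ref{thm:B} by induction in this
order. The inductive step has an analytic half and an algebraic half.

\subsection{A criterion for almost convergence}

\begin{lem}\label{lem:vdC}
Let $u$ be a bounded map from $\Gamma$ to a Hilbert space $\mathfrak H$.
Suppose that, for every invariant mean $\sfM$, the function
\[n\mapsto \sfM_m\langle u(n),u(n+m)\rangle\]
is almost convergent. Then $n\mapsto\langle f,u(n)\rangle$ is almost
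convergent for every $f\in\mathfrak H$.
\end{lem}

\begin{proof}
For each invariant mean $\sfM$, the Riesz representation theorem gives a
vector $u_\sfM$ such that $\sfM_n\langle f,u(n)\rangle=\langle f,u_\sfM\rangle$
for all $f\in\mathfrak H$. Since $\sfM$ is invariant, for each $n$ we have
\[\sfM_m\langle u(n),u(n+m)\rangle=\sfM_m\langle u(n),u(m)\rangle
=\langle u(n),u_\sfM\rangle.\]
Any two invariant means $\sfL,\sfL'$ agree on this function of $n$, so
$\langle u_\sfL-u_{\sfL'},u_\sfM\rangle=0$. Taking $\sfM=\sfL$ and
$\sfM=\sfL'$ and subtracting gives $\|u_\sfL-u_{\sfL'}\|^2=0$. Thus
$\sfL_n\langle f,u(n)\rangle=\langle f,u_\sfL\rangle$ does not depend on
$\sfL$.
\end{proof}

\subsection{Lowering the weight}

Let $\alpha$ be a unipotent action on $P$. Put $\tilde P:=P^\Gamma$ and
$\tilde P_j:=P_j^\Gamma$, and let $\Gamma$ act on $\tilde P$ in each
coordinate separately:
\[\tilde\alpha^n\big((h_m)_m\big):=\big(\alpha^n(h_m)\big)_m.\]
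Condition~\eqref{eq:unip} holds coordinatewise, so $\tilde\alpha$ is unipotent
of the same length as $\alpha$. Given a tuple $\bp=(p_1,\ldots,p_k)$ in $P$,
let $\bp^\ast$ be the $2k$-tuple in $\tilde P$ with entries
\[p_i':=\big(p_i\,p_1^{-1}\big)_{m\in\Gamma},\qquad
p_i'':=\big(\alpha^m(p_i)\,p_1^{-1}\big)_{m\in\Gamma}\qquad(1\le i\le k).\]

\begin{lem}\label{lem:PET}
If $1\le\deg p_1\le\deg p_i$ for all $i$, then $\bp^\ast$ has smaller weight
than $\bp$.
\end{lem}

\begin{proof}
Let $j_0:=\deg p_1$, and consider an entry $p_i$, of degree $j\ge j_0$. Both
$p_i'$ and $p_i''$ lie in $\tilde P_j$. By~\eqref{eq:unip} they lie in the
same coset $\tilde P_{j-1}p_i'$, and this coset is determined by $P_{j-1}p_i$.
If $j>j_0$, then $p_ip_1^{-1}\notin P_{j-1}$, so both have degree exactly $j$.

Consequently, for each $j\ge j_0$, the entries of $\bp^\ast$ of degree $j$ all
come from entries of $\bp$ of degree $j$, and $w_j(\bp^\ast)\le w_j(\bp)$. For
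$j=j_0$ the inequality is strict, because the coset $P_{j_0-1}p_1$ gives rise
to $\tilde P_{j_0-1}$ itself, which has no elements of degree $j_0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $\ell$. Assume the result for all tuples of smaller weight than $\bp$,
with any number of entries, for all unipotent actions of length $\ell$ and all
spaces.

The factors with $p_i=e$ do not depend on $n$ and do not affect the weight.
Let $f$ be their product, with $f=1$ if there are none. After deleting those
entries from $\bp$ and renumbering, we have
\[a(n)=\langle f,u(n)\rangle,\qquad
u(n):=\prod_{i=1}^kf_i\circ T^{\alpha^n(p_i)},\]
where now every $p_i\neq e$. If $k=0$ then $a$ is constant; this covers the
case of weight zero. Otherwise, reorder so that $p_1$ has the least degree.

Let $\sfM$ be any invariant mean. Form the $\tilde P$-space~\eqref{eq:ext},
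and set $F_i(x,m):=f_i(x)$. Since $T^{\alpha^n(p_1^{-1})}$ preserves $\mu$ and
$\alpha^n$ is a homomorphism,
\begin{align*}
\sfM_m\langle u(n),u(n+m)\rangle
&=\sfM_m\,\mu\Big(\prod_{i=1}^k
 \big(f_i\circ T^{\alpha^n(p_ip_1^{-1})}\big)
 \big(f_i\circ T^{\alpha^n(\alpha^m(p_i)p_1^{-1})}\big)\Big)\\
&=\tilde\mu\Big(\prod_{i=1}^k
 \big(F_i\circ\tilde T^{\tilde\alpha^n(p_i')}\big)
 \big(F_i\circ\tilde T^{\tilde\alpha^n(p_i'')}\big)\Big).
\end{align*}
This is a correlation function of $\bp^\ast$, so it is almost convergent by
Lemma~\ref{lem:PET} and the inductive hypothesis. As $\sfM$ was arbitrary and
$u$ is bounded in $L^2(\mu)$, Lemma~\ref{lem:vdC} shows that $a$ is almost
convergent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By multilinearity we may take the $f_i$ to be real-valued, and we choose
bounded representatives for them. Let
$u(n):=\prod_{i=1}^kf_i\circ T^{p_i(n)}$ for $n\in\bbZ$, and let
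$\Gamma=\bbZ^2$. The $2k$ maps
\[(n_1,n_2)\mapsto p_i(n_1),\qquad (n_1,n_2)\mapsto p_i(n_2)\]
are polynomial, so they lie in a group $P\le G^\Gamma$ as in
Lemma~\ref{lem:poly}. Let $P$ act on $(X,\mu)$ by $S^p:=T^{p(0)}$. Then
$S^{\alpha^n(p)}=T^{p(n)}$ for $n\in\Gamma$, and hence
$\langle u(n_1),u(n_2)\rangle$ is a correlation function of those $2k$ maps.
By Theorem~\ref{thm:B} it is almost convergent, say with value $c$.

The average of this function over $\{1,\ldots,N\}\times\{1,\ldots,N'\}$ is
$\langle\Lambda_N,\Lambda_{N'}\rangle$. Any sequence of such rectangles with
$\min(N,N')\to\infty$ is a F\o lner sequence, so
$\langle\Lambda_N,\Lambda_{N'}\rangle\to c$ as $\min(N,N')\to\infty$.
Therefore
\[\|\Lambda_N-\Lambda_{N'}\|_2^2
=\langle\Lambda_N,\Lambda_N\rangle-2\langle\Lambda_N,\Lambda_{N'}\rangle
+\langle\Lambda_{N'},\Lambda_{N'}\rangle\longrightarrow c-2c+c=0,\]
and $(\Lambda_N)_N$ is a Cauchy sequence in $L^2(\mu)$.
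\end{proof}

\begin{rmks}
\emph{1.}\quad In the usual van der Corput lemma one fixes $m$ and averages
first over $n$. The reverse order in Lemma~\ref{lem:vdC} is essential. For
instance, let $u(n)\in\bbR^2$ be the unit vector at angle $\log(1+|n|)$. Then
$\langle u(n),u(n+m)\rangle\to1$ as $|n|\to\infty$ for every fixed $m$, but
the averages of $u$ diverge. Walsh meets this obstacle by proving estimates
that are uniform in $m$. Above, it is met by making $m$ a coordinate of the
space~\eqref{eq:ext}.

\vspace{7pt}

\emph{2.}\quad Suppose the $p_i$ are polynomial maps on $\bbZ^t$, and
$\Lambda_N$ is the average over the $N$th set of a F\o lner sequence
$(\Phi_N)_N$. The last proof applies unchanged, with $\Gamma=\bbZ^{2t}$ and
with $\Phi_N\times\Phi_{N'}$ in place of the rectangles. Interleaving two
F\o lner sequences shows that they give the same limit. This recovers the
several-variable form of the theorem from~\cite{Wal12,Zor16}.

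\vspace{7pt}

\emph{3.}\quad Like the earlier proofs of Theorem~\ref{thm:A}, this one does
not identify the limit. It is also purely qualitative, and does not reproduce
the metastability bounds for tuples of finite complexity which Walsh obtains
on the way to that theorem.
\end{rmks}

\end{document}
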